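\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dg}{^\circ}

\title{Lombardi Drawing Is $\ER$-Complete,\\ With or Without Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is complete for the existential theory of the reals to decide whether a graph has a planar Lombardi drawing, a crossing-free drawing whose edges are circular arcs spaced equally around each vertex. This holds even for 3-connected planar graphs of bounded degree, and some of these graphs can be drawn only with a doubly exponential ratio between vertex distances. We also prove that it is $\ER$-complete to decide whether a graph has a Lombardi drawing when crossings are allowed and the order of the edges at each vertex is free. These results answer two questions of Jungeblut. The first reduction computes with the angles between circumcircles of adjacent faces. The second uses the arithmetic of roots of unity to force vertices into harmonic position.
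\end{abstract}

\section{Introduction}

In a \emph{Lombardi drawing} of a graph, each edge is a circular arc or line segment, and the edges at a vertex of degree $d$ divide the angle around it into $d$ equal parts~\cite{DEGKN}. Many graphs have such drawings, among them all 2-degenerate graphs and large families of regular graphs. The basic problem of the subject is to determine which graphs do.

Most work on this problem concerns \emph{planar} Lombardi drawings, those without crossings. Eppstein~\cite{Epp} used circle packing to construct them for all planar graphs of maximum degree three. They also exist for trees~\cite{Trees}, Halin graphs~\cite{DEGKN}, outerpaths~\cite{PolyArc}, cacti~\cite{EFO}, and 4-regular polyhedral graphs~\cite{Knots}. On the other hand, some 4-regular planar graphs~\cite{Epp}, planar 3-trees~\cite{PolyArc}, and planar bipartite graphs~\cite{Bip} have none. One might hope for a general criterion, perhaps a system of linear inequalities like those in Rivin's theorem on circle patterns with prescribed angles~\cite{Riv}. The closest earlier result on the complexity of the problem is due to Jungeblut~\cite{Jun}. He proved $\ER$-completeness for the variant in which crossings are allowed and the cyclic order of the edges at each vertex is part of the input. His reduction needs both features, as well as unbounded degree. He asked what happens when the cyclic orders are not given, and what happens when crossings are forbidden. The compendium~\cite{Comp} repeats both questions and asks about bounded degree.

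In this paper we settle both of Jungeblut's questions. We show that, for some constant $D$, the existence of a planar Lombardi drawing is $\ER$-complete for 3-connected planar graphs in which every vertex has degree $3$ or $D$ (Theorem~\ref{thm:planar}). These graphs have unique embeddings, so the result holds whether or not an embedding is prescribed. Unless $\ER=\mathrm{NP}$, then, no characterization with short certificates can extend the theorem on subcubic graphs to all bounded degrees. We also show that it is $\ER$-complete to decide whether a graph, given with no further information, has any Lombardi drawing (Theorem~\ref{thm:cross}).

The difficulty in the planar case is a shortage of equations. Up to M\"obius transformations, $n$ vertices and their rotations have $3n-6$ degrees of freedom, and each edge removes only one, so we cannot rely on overdetermined structures to copy values. We compute with strict inequalities instead, each of which expresses that some edge has not shrunk to a point. The difficulty in the nonplanar case is that a drawing may permute the edges at each vertex arbitrarily. We choose the degrees to have large prime factors, so that the same geometric constraints hold under every permutation.

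\section{Preliminaries}

We draw on the Riemann sphere, and count segments and rays as arcs. Vertices are distinct points, and no edge passes through a vertex other than its endpoints. M\"obius transformations, which for us preserve orientation, preserve arcs and angles. They can move any face to the outside.

\subsection{The existential theory of the reals}

The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP. A problem belongs to $\ER$ if its solutions can be verified in polynomial time on a real RAM~\cite{EHM}. Both of our problems do: given the vertex positions and the unit tangent vectors at the ends of the edges, one can check the angles and incidences.

We reduce from \emph{order type realizability}, which is $\ER$-complete~\cite{Mne,Sho,Mat}. Given signs $\sigma_{ijk}=\pm1$ for $1\le i<j<k\le n$, it asks for real numbers $X_i,Y_i$ such that, for all triples,
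\[
\Delta_{ijk}=\sigma_{ijk}\bigl((X_j-X_i)(Y_k-Y_i)-(X_k-X_i)(Y_j-Y_i)\bigr)>0 .
\]
We may assume that every realizable instance has a solution with $0<X_1<\dots<X_n$ and $0<Y_1<\dots<Y_n$. Indeed, the signs determine a convex hull vertex and the radial order of the other points around it, and we number the points accordingly. A projective transformation sending the hull vertex to vertical infinity sorts the others from left to right. The hull vertex can then be put back to their left and far above them. A shear and a translation give the remaining inequalities.

\subsection{Arc-triangles}

Let $a,b,c$ be distinct points, and orient the circle through them in this order. An arc from $a$ to $b$ that avoids $c$ is determined by the angle $\varphi\in(-\pi,\pi)$, measured counterclockwise from the circle, at which it leaves $a$. We call $\varphi$ the \emph{label} of side $ab$ in the arc-triangle $abc$. In a counterclockwise straight triangle, the label of a side equals the opposite angle. Three labels determine an arc-triangle up to M\"obius transformation, and reversing the order of the vertices negates them. The following fact is due to Eppstein, Frishberg, and Osegueda~\cite{EFO}.

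\begin{lemma}\label{lem:tri}
Two sides with labels $\varphi$ and $\varphi'$ meet only at their common vertex, and are not tangent in the same direction there, if and only if $|\varphi+\varphi'|<\pi$. The angle on their left is then $\pi-\varphi-\varphi'$.
\end{lemma}

\begin{proof}
Put the common vertex at $\infty$ and the other two at $0$ and $1$. The sides become a ray from $1$ in direction $\varphi$ and a ray from $0$ in direction $\pi-\varphi'$, for which the claim is clear.
\end{proof}

Call a triple of labels \emph{admissible} if each label and each sum of two labels has absolute value less than $\pi$. Call it \emph{convex} if, in addition, no label is negative. The admissible triples describe exactly the simple arc-triangles with angles in $(0,2\pi)$, and labels and angles determine each other linearly.

We always list the vertices of a face so that the face lies on the left. For an edge $uv$ shared by faces $uvw$ and $vuw'$, let $\Theta_{uv}$ be the sum of its two labels. This is the angle between two circumcircles, as in~\cite{Riv}, but for us it need not lie in $(0,\pi)$.

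\begin{lemma}\label{lem:theta}
In any drawing,
\begin{equation}\label{eq:theta}
\Theta_{uv}\equiv\arg\frac{v-w}{u-w}+\arg\frac{u-w'}{v-w'}\pmod{2\pi}.
\end{equation}
Conversely, if the four points and two labels satisfy~\eqref{eq:theta}, the two labels describe the same arc.
\end{lemma}

\begin{proof}
Suppose the arc leaves $u$ at angle $\psi$ from the chord $uv$. By the tangent--chord theorem its labels are, modulo $2\pi$, the first term plus $\psi$ and the second term minus $\psi$.
\end{proof}

The two terms in~\eqref{eq:theta} are the \emph{signed angles} opposite $uv$ in the straight triangles $uvw$ and $vuw'$. An angle at $\infty$ counts as zero. If $u=\infty$, the right side is $\arg((w-v)/(w'-v))$.

\subsection{Schemes}

A \emph{scheme} is a simple 2-connected plane graph with a prescribed angle at each corner, in which each edge is marked as \emph{rigid} or \emph{loose}. The angles are positive rational multiples of $\pi$ that sum to $2\pi$ at each vertex. A \emph{drawing} of a scheme is a planar arc drawing with the given embedding, together with a real \emph{twist} $x_e$ for each edge $e$. Rigid edges have twist zero, and the corner running counterclockwise from $e$ to $f$ must have its prescribed angle plus $x_f-x_e$. In other words, a loose edge may turn away from its prescribed directions, by the same amount at both ends.

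We specify the angles of a triangular face by an admissible triple of labels. At a vertex of degree $k$ with only triangular faces, the angles sum to $2\pi$ exactly when the values $\Theta_e$ on the incident edges sum to $(k-2)\pi$. By Lemma~\ref{lem:tri}, twists affect the labels as follows:
\begin{equation}\label{eq:twist}
\text{in face $uvw$, the label of $uv$ increases by } x_{vw}-x_{wu}.
\end{equation}
When twists are present, labels and the values $\Theta_e$ include these changes.

\begin{lemma}\label{lem:glue}
Consider a scheme with only triangular faces, and twists small enough that all faces remain admissible. Suppose that the vertices are placed so that the three vertices of each face are distinct and~\eqref{eq:theta} holds for every edge. Then the scheme has a drawing with these twists.
\end{lemma}

\begin{proof}
Draw each face as the simple arc-triangle with its labels, and map the face to the disk on the left of that curve. Neighboring faces agree on their common edge by Lemma~\ref{lem:theta}, and the angles at each vertex sum to $2\pi$. We obtain a local homeomorphism from the sphere to itself. It is a covering map, and hence a homeomorphism.
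\end{proof}

\section{Gadgets for linear inequalities}

A \emph{gadget} is a scheme with only triangular faces, whose outer face $acb$ has three loose sides. Its \emph{shape} is the triple of labels $P_a,P_b,P_c$ of the sides $bc,ca,ab$ in the triangle $abc$, so the outer face has labels $-P_a,-P_b,-P_c$. A gadget \emph{enforces} a relation among $x_{ab},x_{bc},x_{ca}$ if two conditions hold:
\begin{itemize}
\item every drawing with sufficiently small twists satisfies the relation, and
\item for every $\varepsilon>0$, every solution of the relation close enough to zero extends to a drawing with all twists less than $\varepsilon$ in absolute value.
\end{itemize}
We may insert a gadget into any face with the same labels as its shape. (If a side of the face is rigid, its twist is simply zero.) A drawing of the result restricts to drawings of the gadget and of the original scheme. Conversely, two such drawings that agree on the three shared twists fit together after a M\"obius transformation. Edges inside gadgets are rigid unless we say otherwise.

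The simplest gadget is a \emph{star}, with one inner vertex $w$.

\begin{lemma}\label{lem:star}
In every drawing of a star, $\sin\Theta_{wa}$, $\sin\Theta_{wb}$, and $\sin\Theta_{wc}$ have the same sign. Conversely, all small twists that make these three numbers positive, or make them all negative, occur in a drawing.
\end{lemma}

\begin{proof}
The angle sums give $\Theta_{wa}+\Theta_{wb}+\Theta_{wc}=\pi$ and show that opposite edges have equal $\Theta$. With $w=\infty$, the six conditions~\eqref{eq:theta} say that $\Theta_{wa},\Theta_{wb},\Theta_{wc}$ are the signed angles of the straight triangle $acb$, modulo $2\pi$. The signed angles of a triangle have sines of the same sign. Conversely, three numbers with sum $\pi$ and with nonzero sines of the same sign are congruent to the signed angles of a triangle, and Lemma~\ref{lem:glue} applies.
\end{proof}

We use the following stars. Take an admissible shape with $P_a+P_c\ge0$, and a rational multiple $\tau$ of $\pi$ with $P_c<\tau<\pi-P_a$ and $\sin\tau\ne0$. Then $A=\tau-P_c$ and $C=\pi-\tau-P_a$ lie in $(0,\pi)$. Let $\eta>0$ be a small rational multiple of $\pi$, let $\gamma\in\{0,\eta\}$, and assign these labels:
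\[
\begin{array}{l|lll}
\text{face }wab& ab:\ \pi-A-\gamma& wa:\ A-\eta& wb:\ 2\gamma\\
\text{face }wbc& bc:\ \pi-C& wc:\ C-\eta-\gamma& wb:\ {-\gamma}\\
\text{face }wca& ca:\ P_b+\gamma& wa:\ P_c+\eta& wc:\ P_a+\eta
\end{array}
\]
For small $\eta$ all three faces are admissible. Before twisting, we have
\[
\Theta_{wa}=\Theta_{bc}=\tau,\qquad\Theta_{wb}=\Theta_{ca}=\gamma,\qquad\Theta_{wc}=\Theta_{ab}=\pi-\tau-\gamma,
\]
so the angle sums are correct.

When $\gamma=0$ we call this a \emph{tight star at $b$}. By~\eqref{eq:twist}, it has $\Theta_{wb}=x_{bc}+x_{wa}-x_{ab}-x_{wc}$, while the other two sines in Lemma~\ref{lem:star} stay close to $\sin\tau$. If $\sin\tau>0$, small twists therefore occur in a drawing if and only if
\begin{equation}\label{eq:tight}
x_{ab}+x_{wc}<x_{bc}+x_{wa}.
\end{equation}
If $\sin\tau<0$, they occur if and only if the opposite strict inequality holds. As the two sides approach equality, $w$ collapses onto $b$. When the shape is convex, $\sin\tau>0$ automatically, and the three faces of a tight star are again convex.

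\begin{lemma}\label{lem:linear}
For every convex shape with labels in $\Q\pi$, and every ordering $e,f,g$ of its sides, there are gadgets enforcing each of the following relations:
\[
\begin{array}{ll}
\text{wire:}& x_e<x_f;\\
\text{add:}& x_e+x_f<x_g;\\
\text{split:}& x_g<x_e+x_f;\\
\text{fork:}& 2x_{ab}<x_{bc}\ \text{ and }\ x_{ab}<x_{ca};\\
\text{join:}& x_{ab}<2x_{bc}\ \text{ and }\ x_{ca}<x_{bc}.
\end{array}
\]
\end{lemma}

\begin{proof}
\emph{Wire.} A tight star at $b$ enforces $x_{ab}<x_{bc}$. By cyclic symmetry, this handles every case in which $f$ follows $e$, and it remains to enforce $x_{ab}<x_{ca}$. Use the star with $\gamma=\eta$, with $wb$ and $wc$ loose. Its three sines are positive, so it imposes no condition on small twists. Its faces $wab$ and $wca$ are convex, and we insert tight stars enforcing $x_{ab}<x_{wb}$ and $x_{wc}<x_{ca}$. In the remaining face $cwb$, the sides $cw$ and $wb$ have labels $C-2\eta$ and $-\eta$. This face therefore admits a tight star at $w$ whose parameter $\tau$ lies in $(\pi,\pi+\eta)$. The sine of this parameter is negative, so the star enforces $x_{wb}<x_{wc}$. The three inequalities can be satisfied exactly when $x_{ab}<x_{ca}$.

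The other four gadgets start from a tight star at $b$ with one loose inner edge, whose twist we call $t$.

\emph{Add.} Let $wc$ be loose, so that~\eqref{eq:tight} reads $x_{ab}+t<x_{bc}$. Insert a wire $x_{ca}<t$ in face $wca$. The result enforces $x_{ab}+x_{ca}<x_{bc}$, and cyclic symmetry gives the other cases.

\emph{Split.} Let $wa$ be loose, so that $x_{ab}<x_{bc}+t$, and insert a wire $t<x_{ca}$ in face $wca$.

\emph{Fork.} Let $wa$ be loose. Insert an add gadget $x_{ab}+t<x_{wb}=0$ in face $wab$, and a split gadget $0=x_{wc}<t+x_{ca}$ in face $wca$. Together with~\eqref{eq:tight}, these say that
\[
\max(x_{ab}-x_{bc},\,-x_{ca})<t<-x_{ab}.
\]
Such a $t$ exists exactly when the fork relation holds.

\emph{Join.} Let $wc$ be loose. Insert a split gadget $0<t+x_{bc}$ in face $wbc$, and an add gadget $t+x_{ca}<0$ in face $wca$. Now the condition is $-x_{bc}<t<\min(x_{bc}-x_{ab},\,-x_{ca})$, which can be met exactly when the join relation holds.

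In each case the inner twists lie between linear combinations of the outer ones, so they tend to zero with them.
\end{proof}

\section{A gadget for multiplication}

Our one nonlinear gadget is an octahedron. Its angles are chosen so that the vertices of one of its 4-cycles are forced onto a circle, as happens for the equiangular quadrilaterals of~\cite{Epp,Bip}. This makes a factor cancel from the equation that closes up the drawing. Let $\kappa=2/\sqrt3$.

\begin{lemma}\label{lem:sine}
There is a gadget with the shape of a right isosceles triangle with hypotenuse $ab$ that enforces, on $x=x_{ab}$, $y=x_{bc}$, and $z=x_{ca}$, the relation
\begin{equation}\label{eq:sine}
\sin(y-x-z)>\kappa\sin y\,\sin(z-x).
\end{equation}
\end{lemma}

\begin{proof}
All angles in this proof are in degrees. The inner vertices are $o,p,q$, and both $o$ and $a$ are adjacent to every vertex of the cycle $bcpq$. For each face $uvw$, the following table lists the labels of $uv$, $vw$, and $wu$.
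\[
\begin{array}{c|rrr@{\qquad\qquad}c|rrr}
obc&0&165&0& apc&90&60&75\\
ocp&60&90&0& aqp&15&-30&150\\
opq&0&0&165& abq&150&20&15\\
oqb&75&100&60& acb&-45&-45&-90
\end{array}
\]
All eight triples are admissible. Using~\eqref{eq:twist}, we obtain
\[
\begin{array}{llll}
\Theta_{ob}=60+y,&\Theta_{oc}=60-y,&\Theta_{op}=0,&\Theta_{oq}=240,\\
\Theta_{bc}=120+x-z,&\Theta_{cp}=150+z,&\Theta_{pq}=-30,&\Theta_{qb}=120-x,\\
\Theta_{ab}=60+z-y,&\Theta_{ac}=30+y-x,&\Theta_{ap}=240-z,&\Theta_{aq}=30+x.
\end{array}
\]
These values sum to $360$ at every vertex, as required.

Put $a=\infty$ and consider the four straight triangles around $o$. Condition~\eqref{eq:theta} for the edges of the cycle $bcpq$ gives their signed angles at $o$. Let $t$ be the signed angle of $ocp$ at $c$. The conditions for the edges at $o$ then determine all the others, modulo $360$:
\[
\begin{array}{c|lll}
&\text{at }o&\text{at second vertex}&\text{at third vertex}\\\hline
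obc&120+x-z&30+z-y+t&30+y-x-t\\
ocp&150+z&t&30-z-t\\
opq&-30&210+t&-t\\
oqb&120-x&30+x+t&30-t
\end{array}
\]
The conditions for the edges at $a$ hold for every $t$, because $\Theta_{av}$ is the sum of the two angles at $v$ in this table.

For small twists, the four triangles exist when the three sines in each row have the same sign. This happens exactly when $0<t<T$ modulo $360$, where $T=\min(30,\,30+y-x,\,30-z)$. The triangles close up around $o$ when the product of the ratios $|oc|/|ob|$, $|op|/|oc|$, $|oq|/|op|$, and $|ob|/|oq|$ is one. We compute these ratios by the law of sines. A factor $\sin t$ cancels, leaving
\[
\frac{\sin(30+z-y+t)\,\sin(30+t)\,\sin(30+x+t)}{\sin(30+y-x-t)\,\sin(30-z-t)\,\sin(30-t)}=1 .
\]
By Lemmas~\ref{lem:theta} and~\ref{lem:glue}, a drawing exists if and only if this equation has a root in $(0,T)$. The left side is increasing on $[0,T)$ and tends to infinity. So there is a root if and only if its value at $t=0$ is less than one, that is,
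\[
\sin(30+y-x)\sin(30-z)-\sin(30+z-y)\sin(30+x)>0 .
\]
By the product-to-sum formulas, twice this expression equals $\sqrt3\sin(y-x-z)-2\sin y\sin(z-x)$.
\end{proof}

Near zero, the difference of the two sides of~\eqref{eq:sine} is increasing in $y$ and decreasing in $x$ and $z$.

\section{Networks of gadgets}

Call a system of constraints on real variables a \emph{sine system} if each constraint is either an instance of~\eqref{eq:sine} or a strict homogeneous linear inequality with integer coefficients written in unary.

\begin{lemma}\label{lem:system}
From an instance of order type realizability we can construct, in polynomial time, a sine system with the following properties. If the instance is realizable, the system has solutions arbitrarily close to zero. If the system has a solution with all values in $(-\delta_0,\delta_0)$, where $\delta_0>0$ is an absolute constant, then the instance is realizable.
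\end{lemma}

\begin{proof}
Let each of $r,u,v$ be a variable, or a sum or difference of two variables. To express $\sin r>\kappa\sin u\sin v$, take new variables $x,y,z$ subject to~\eqref{eq:sine} and to
\[
2x>u-r-v,\qquad y<u,\qquad 2z>u-r+v .
\]
If these three inequalities were equalities, \eqref{eq:sine} would be exactly the desired constraint. By monotonicity and continuity, the two formulations are equivalent near zero. Negating $r$ and $v$ expresses $\sin r<\kappa\sin u\sin v$ in the same way.

Now take variables with $0<\alpha_1<\dots<\alpha_n$ and $0<\beta_1<\dots<\beta_n$, representing $X_i=\sin^2\alpha_i$ and $Y_i=\sin^2\beta_i$. We have $X_j-X_i=\sin(\alpha_j-\alpha_i)\sin(\alpha_j+\alpha_i)$, and likewise for $Y$. So each inequality $\Delta_{ijk}>0$ takes the form
\[
\prod_{m=1}^4\sin\ell_m>\prod_{m=1}^4\sin\ell'_m,
\]
where each $\ell_m$ and $\ell'_m$ is a positive sum or difference of two variables. Set $r_1=\ell_1$ and $r'_1=\ell'_1$, and introduce new variables $r_m,r'_m$ for $m=2,3,4$ with
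\[
\sin r_m<\kappa\sin r_{m-1}\sin\ell_m,\qquad
\sin r'_m>\kappa\sin r'_{m-1}\sin\ell'_m,\qquad r'_4<r_4 .
\]
These constraints imply the inequality between the products. When that inequality holds, they can be satisfied by values close to those giving equality in the first two. Finally, a realization can be scaled toward the origin, which makes all variables tend to zero.
\end{proof}

\begin{lemma}\label{lem:scheme}
From a sine system we can construct, in polynomial time, a scheme $S$ with the following properties.
\begin{enumerate}
\item The angles of $S$ belong to a fixed finite set, and every loose edge lies between two triangular faces with admissible labels.
\item If the system has solutions arbitrarily close to zero, then $S$ has drawings with arbitrarily small twists.
\item For every $\delta$ below an absolute constant, a drawing of $S$ with all twists in $(-\delta,\delta)$ yields a solution with all values in $(-\delta,\delta)$.
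\end{enumerate}
\end{lemma}

\begin{proof}
We first build a \emph{network}, a directed graph with a real value on each edge. Each node is either an unconstrained leaf or has degree three and imposes one of the relations add, split, fork, join, or~\eqref{eq:sine}. In the first four, the incoming edges are those on the smaller side of the inequalities. In~\eqref{eq:sine} they are $x$ and $z$. Near zero, every relation is open and remains true when incoming values decrease or outgoing values increase. Hence we may replace the value on an edge by a strictly increasing chain of values without affecting solvability.

A fork can output a value $s>2u$, which a join turns into a value $v>s/2$. Attaching a leaf to the other input of the join gives a \emph{copy} node, with input $u$ and two outputs, each required only to exceed $u$. Attaching a leaf instead to the other output of the fork gives a \emph{merge} node, with two inputs and an output required only to exceed both. Add, split, copy, and merge nodes are each symmetric in two of their edges, so they are available with either cyclic order.

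Represent each variable by an edge. A tree of copy nodes at its head supplies as many upper bounds on the variable as we need, and a tree of merge nodes at its tail accepts lower bounds. Unused ends become leaves. Write each linear inequality as a comparison of two sums of variables, adding the same variables to both sides so that each has at least two terms. Feed upper bounds for the smaller side into a tree of add nodes. Feed the result into a tree of split nodes, whose outputs serve as lower bounds for the larger side. For each constraint~\eqref{eq:sine}, connect a node to upper bounds for $x$ and $z$ and a lower bound for $y$.

Draw this network in the plane with polynomially many crossings, with the edges at each node in the cyclic order of its gadget. We remove crossings by the addition trick of Dobbins et al.~\cite{DKMR}, in a form that uses only inequalities (compare~\cite{LMM}). At a crossing with incoming values $u,v$ and outgoing values $u',v'$, use six nodes:
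\[
\begin{array}{lll}
\text{merge: } u,u_1<u_0; & \text{add: } u_0+v_0<s; & \text{merge: } v,v_1<v_0;\\
\text{split: } s_2<v_1+u'; & \text{copy: } s<s_1,s_2; & \text{split: } s_1<u_1+v'.
\end{array}
\]
In the order listed, these nodes form a hexagon with one chord, and the outer edges appear in the cyclic order $u,v,u',v'$. They imply $v'>s-u_0>v_0>v$, and similarly $u'>u$. Conversely, if $u<u'$ and $v<v'$, they are satisfied for small $\varepsilon>0$ by $u_1=u$, $v_1=v$, $u_0=u+\varepsilon$, $v_0=v+\varepsilon$, $s=u+v+3\varepsilon$, and $s_1=s_2=s+\varepsilon$.

The network is now plane, with maximum degree three, so it has an orthogonal grid drawing of polynomial size with the same embedding~\cite{Tam}. Refine the grid by a constant factor, add a margin, and cut every square along its diagonal of slope one. We can then assign a triangle to each node and a nonempty strip of triangles to each edge, all without common triangles. By winding the three strips around a node as necessary, we make each one arrive at the correct side of its triangle.

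Let the triangulated grid, with its Euclidean angles, be a scheme in which boundary edges are rigid and all others are loose. Insert the appropriate gadget at each node, and a wire in each triangle of each strip, increasing in the direction of the edge. This is $S$. Only finitely many different gadgets occur, which gives properties~1 and~3.

For property~2, a small solution of the system gives small twists for the grid edges that satisfy the relations of all gadgets, with twist zero on unused edges. It remains to draw the grid with these twists, since the gadgets can then be inserted. Give each vertex $v$ a position and a rotation $\theta_v$ of its prescribed directions. An edge $uv$ can be drawn with twist $x$ when the direction of its chord differs from the original direction by $(\theta_u+\theta_v)/2+x$.

Place the vertices row by row from the bottom, and from right to left in each row. The earlier neighbors of a vertex lie at offsets among $1$, $-i$, and $-1-i$. The reciprocals of these offsets are not collinear. This says exactly that the three twists, as functions of the position and rotation of the new vertex, have a nonsingular Jacobian. By the implicit function theorem, all sufficiently small twists are realized by a drawing close to the straight one, and such a drawing is planar.
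\end{proof}

\section{Planar Lombardi drawings}

Two steps remain: we must eliminate the loose edges, and then make the angles at each vertex equal.

Fix a small rational multiple $\delta$ of $\pi$. We require that $\delta<\delta_0$, that property~3 of Lemma~\ref{lem:scheme} holds, and that the triangular faces of $S$ stay admissible when each label changes by at most $4\delta$. For $|x|<\delta$, define a \emph{model} drawing with five vertices and eight edges as follows. Let $u=0$, $v=\infty$, and $w_0=1$, and define $w_{\pm1}$ by
\[
\arg w_{\pm1}=\pm2\delta,\qquad \arg(w_{\pm1}-1)=x\pm3\delta .
\]
Join $w_0$ to $w_{\pm1}$ by segments. Join each $w_j$ to $v$ by the ray in direction $2j\delta+x$. Join $u$ to $w_j$ by the arc that arrives in this same direction, and therefore leaves $u$ in direction $2j\delta-x$.

The angles between these edges do not depend on $x$. At both $u$ and $v$, the positive real axis is turned counterclockwise by $x$ from the edge to $w_0$. The model lies in the sector $|\arg z|<3\delta$. It is planar for $x=0$, and hence for small $x$.

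Form a scheme $S'$ by replacing each loose edge $uv$ of $S$ with a copy of this graph, with the angles of the model and with all edges rigid. The edges $uw_0$ and $vw_0$ take over the prescribed directions of $uv$, so each adjacent corner shrinks by $2\delta$.

\begin{lemma}\label{lem:loose}
If $S$ has drawings with arbitrarily small twists, then $S'$ has a drawing. If $S'$ has a drawing, then $S$ has a drawing with all twists in $(-\delta,\delta)$.
\end{lemma}

\begin{proof}
For the first claim, replace each loose edge $e$ by a M\"obius image of the model with $x=x_e$, taking the positive real axis to $e$. The sector becomes a lens around $e$. Within each adjacent face, this lens is swept by arcs whose labels exceed that of $e$ by less than $3\delta$. By Lemma~\ref{lem:tri} and the choice of $\delta$, the lenses meet each other and the remaining edges only at vertices.

For the second claim, consider one copy in a drawing of $S'$, normalized so that $u=0$, $v=\infty$, and $w_0=1$. Its four triangles have the same angles as in the model, and thus the same labels. Applying~\eqref{eq:theta} to the edges $w_0w_{\pm1}$ gives $\arg w_{\pm1}=\pm2\delta$. Let $x$ be the direction of the ray $w_0v$. The circle through $w_0$, $v$, and $w_{\pm1}$ is a straight line, so the two labels of $w_0v$ give $\arg(w_{\pm1}-1)\equiv x\pm3\delta$. From the positions of $w_{\pm1}$ we have
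\[
x+3\delta\in(2\delta,\pi)\quad\text{and}\quad x-3\delta\in(-\pi,-2\delta)\pmod{2\pi}.
\]
It follows that $|x|<\delta$ modulo $2\pi$, and that the copy is drawn as the model with this $x$.

The cycle $uw_1vw_{-1}$ stays within angle $|x|$ of the rays $\arg z=\pm2\delta$, so it misses the open positive real axis. The axis therefore lies on the side of this cycle that contains $w_0$, where there is no other part of the drawing. We replace the copy by the axis, which has twist $x$.
\end{proof}

The next lemma lets us add degree-three vertices without regard to their angles. Arcs at $30\dg$ to a circle were used in a similar way for Halin graphs~\cite{DEGKN}.

\begin{lemma}\label{lem:trunc}
In a planar arc drawing of a simple graph with no zero angles, any vertex $w$ of degree three can be replaced by a triangle of degree-three vertices with all angles equal to $120\dg$, without changing the positions of the other vertices or the directions of the edges at them.
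\end{lemma}

\begin{proof}
Let $C$ be a circle of small radius $\rho$ centered at $w$. For each neighbor $u$, take the circle that has the direction of edge $uw$ at $u$ and passes through the inverse of $u$ in $C$. It is orthogonal to $C$. Replace $uw$ by the arc of this circle from $u$ to its first meeting with $C$. The inverse of $u$ is within $O(\rho^2)$ of $w$, so the new arcs differ from the old ones by $O(\rho^2)$ in position and direction. For small $\rho$ they create no crossings.

Join their three endpoints inside $C$ by the arc-triangle with all labels $30\dg$. It is simple by Lemma~\ref{lem:tri}, and all angles at its vertices are $120\dg$.
\end{proof}

Choose a constant $D$ such that every angle that can occur in $S'$ has the form $2\pi k/D$ with $k\ge3$. In each corner with angle $2\pi k/D$, attach $k-1$ new edges leading to new vertices. Within each face, join the new vertices into a cycle in their order around the face.

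The faces of the resulting graph are the new cycles, triangles inside the old corners, and a quadrilateral along each side of each old edge. Any two of them meet in at most a vertex or an edge, so the graph is 3-connected. Replace each new vertex by a triangle, which preserves 3-connectivity, and call the result $G$. All its degrees are $3$ or $D$.

\begin{lemma}\label{lem:fill}
The graph $G$ has a planar Lombardi drawing if and only if $S'$ has a drawing.
\end{lemma}

\begin{proof}
The embedding of $G$ is unique up to reflection. So a planar Lombardi drawing of $G$, reflected if necessary, gives every corner of $S'$ its prescribed angle.

Conversely, take a drawing of $S'$ that avoids $\infty$, and let $\rho$ be small. Draw the new edges at each vertex as short segments in the directions that make all its angles $2\pi/D$. On each side of each old edge, draw the parallel arc at distance $\rho$, ending it where it meets the nearest new segment at each end. End those segments there too, and give the other segments length $\rho/\sin(2\pi/D)$. Within each corner, join the ends of consecutive segments by straight edges.

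As $\rho\to0$, the picture at each vertex, magnified by $1/\rho$, tends to one with equal spokes, chords between consecutive spokes, and a ray parallel to each side of each old edge. So for small $\rho$ there are no crossings or zero angles. Now apply Lemma~\ref{lem:trunc} to the new vertices one at a time.
\end{proof}

Lemmas~\ref{lem:system}, \ref{lem:scheme}, \ref{lem:loose}, and~\ref{lem:fill} together prove our first main result.

\begin{theorem}\label{thm:planar}
There is a constant $D$ for which it is $\ER$-complete to decide whether a 3-connected planar graph, all of whose vertices have degree $3$ or $D$, has a planar Lombardi drawing.
\end{theorem}

\begin{corollary}
For some $c>0$ and infinitely many $n$, there is a 3-connected $n$-vertex graph of maximum degree $D$ that has planar Lombardi drawings, but only ones in which the ratio of the largest to the smallest distance between vertices is at least $2^{2^{n^c}}$.
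\end{corollary}

\begin{proof}
Apply the construction to the constraints $\xi_i>0$ for $0\le i\le k$ and $\sin\xi_{i+1}<\kappa\sin^2\xi_i$ for $0\le i<k$, expressed as in Lemma~\ref{lem:system}. They have arbitrarily small solutions, and $n$ is polynomial in $k$. In any drawing, $0<\kappa\sin\xi_k<(\kappa\delta)^{2^k}$.

Encode $\xi_k>0$ as $2\xi_k<3\xi_k$. The twists along a strip between its add and split trees then lie between $2\xi_k$ and $3\xi_k$. A wire on this strip contains a tight star with $0<|\Theta_{wb}|<\xi_k$. By the proof of Lemma~\ref{lem:star} and the law of sines, the M\"obius invariant
\[
\frac{|wb|\,|ca|}{|wa|\,|bc|}=\frac{\sin\Theta_{wb}}{\sin\Theta_{wa}}
\]
is $O(\xi_k)$. Hence the ratio of distances is $\Omega(\xi_k^{-1/2})$.
\end{proof}

\section{Drawings with crossings}

When crossings are allowed, connectivity no longer controls the order of the edges at a vertex, and we need a different reduction. Write $H(o,m;a,b)$ if $o,m,a,b$ are distinct points of a circle and the pairs $\{o,m\}$ and $\{a,b\}$ are harmonic: a M\"obius transformation sending $o$ to $\infty$ makes $m$ the midpoint of $ab$. Call a set of four points \emph{harmonic} if this holds for some ordering. We start with a variant of von Staudt's classical constructions.

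\begin{lemma}\label{lem:harm}
Given a set of symbols and a family of four-element subsets, it is $\ER$-hard to decide whether the symbols can be assigned distinct points of $\mathbb{R}\cup\{\infty\}$ so that every subset in the family is harmonic.
\end{lemma}

\begin{proof}
We first simulate the ordered constraint $H(o,m;a,b)$. Take four more symbols $u,u',v,v'$, and require $o$ to form a harmonic set with each of the triples
\[
amb,\quad amu,\quad amu',\quad bmv,\quad bmv',\quad umv,\quad u'mv' .
\]
Normalize $o=\infty$ and $m=0$. Then $\{\infty,0,s,t\}$ is harmonic exactly when $t/s\in\{-1,2,\frac12\}$. If $b=-a$, the values $u=a/2$, $v=b/2$, $u'=2a$, $v'=2b$ satisfy all the constraints. Otherwise we may assume by symmetry and scaling that $a=1$ and $b=2$. Distinctness then forces $\{u,u'\}=\{-1,\frac12\}$ and $\{v,v'\}=\{-2,4\}$. But neither $-1$ nor $\frac12$ has an allowed ratio with $4$.

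Given an instance of order type realizability, create symbols $\infty,0,1$, and $X_i,Y_i$. We create symbols for further polynomials in the $X_i$ and $Y_i$ using the constraints
\[
H(\infty,0;f,-f),\qquad H(\infty,h;f,g)\text{ and }H(\infty,h;0,f+g),\qquad H(1,f^2;f,-f),
\]
where $h=(f+g)/2$. These negate, add, and square. Each $\Delta_{ijk}$ has the form $AB-CE$, where $A,B,C,E$ are differences of variables. We compute
\[
4\Delta_{ijk}=(A+B)^2+(C-E)^2-(A-B)^2-(C+E)^2
\]
in a bounded number of steps, none of which operates on a constant or adds two equal or opposite polynomials. Then add symbols for $\pm W$, where $W=\sqrt{4\Delta_{ijk}}$, with the constraints $H(\infty,0;W,-W)$ and $H(1,4\Delta_{ijk};W,-W)$.

Every symbol, including the auxiliary ones, now denotes $\infty$ or a function $r+s\sqrt{\Delta_{ijk}}$, with $r$ and $s$ rational functions of bounded complexity in six variables. The $\Delta_{ijk}$ are irreducible and pairwise nonproportional, so we can test equality of these functions by comparing coefficients. Identify symbols that denote the same function.

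If the instance is realizable, its realizations form an open set, and a generic one gives distinct values to distinct symbols. Conversely, given a valid assignment, normalize it so that $\infty,0,1$ are at their named positions. By induction every polynomial symbol has its intended value, and $4\Delta_{ijk}=W^2>0$.
\end{proof}

Given an instance of this problem with $m$ subsets, choose distinct primes $q,q'>2m+6$, and a larger prime $p$ specified below. All three have polynomial size. Build a graph as follows.
\begin{itemize}
\item There is a \emph{terminal} for each symbol, and there are four extra terminals. The terminals form a clique, and each has degree $p$.
\item For each subset there are two \emph{centers}, of degrees $2q$ and $2q'$, adjacent to its four terminals.
\item One more center, of degree $q$, is adjacent to the four extra terminals.
\end{itemize}
We attach leaves to bring all degrees to the stated values.

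Let $\mu_N$ be the group of $N$th roots of unity. For points $u,v$ write $\omega_{uv}=(u-v)/(\bar u-\bar v)$. If an arc leaves its endpoints $u$ and $v$ in the unit directions $t_u$ and $t_v$, then
\begin{equation}\label{eq:omega}
\omega_{uv}=-t_ut_v .
\end{equation}
In a Lombardi drawing, the directions at a vertex of degree $d$ form a coset of $\mu_d$, whatever their order.

\begin{lemma}\label{lem:field}
In a Lombardi drawing, consider a clique whose vertices all have degrees dividing $N$. Either its vertices lie on a circle, or all their cross ratios lie in $\Q(\mu_N)$.
\end{lemma}

\begin{proof}
For four vertices of the clique, let
\[
\chi=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad\text{so that}\qquad 1-\chi=-\frac{(a-b)(c-d)}{(a-d)(b-c)}.
\]
By~\eqref{eq:omega}, $\chi=\xi\bar\chi$ and $1-\chi=\xi'(1-\bar\chi)$ for some $\xi,\xi'\in\mu_N$. If $\xi=\xi'$, adding the equations gives $\xi=1$, so $\chi$ is real. Otherwise they determine $\chi$ as an element of $\Q(\mu_N)$.

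If the vertices are not on a circle, place three of them at $0,1,\infty$ and a fourth at a nonreal point $e$. All nonreal vertices lie in $\Q(\mu_N)$. Every other finite vertex, apart from $0$ and $1$, has a nonreal cross ratio with $0,1,e$, so it lies in this field too.
\end{proof}

Consider a center $w$ in a Lombardi drawing, and send it to $\infty$. Its edges to its terminals $z_1,\dots,z_4$ become rays with directions $t\eta_1,\dots,t\eta_4$, where $|t|=1$ and the $\eta_i$ are distinct elements of $\mu_{\deg w}$. Writing $\omega_{ij}$ for $\omega_{z_iz_j}$, equation~\eqref{eq:omega} for the clique edges gives
\begin{equation}\label{eq:center}
\omega_{ij}\in-t^2\eta_i\eta_j\,\mu_p .
\end{equation}
We now use a simple case of the theory of vanishing sums of roots of unity~\cite{Man,CJ}.

\begin{lemma}\label{lem:center}
Let $w$ be a center of degree $q$ or $2q$. Suppose that the cross ratios of its terminals lie in $K=\Q(\mu_N)$, where $N$ is divisible by $p$ but not by $q$. Then $w$ has degree $2q$. If its terminals lie on a circle, they form a harmonic set.
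\end{lemma}

\begin{proof}
With $w=\infty$, let
\[
R_1=(z_1-z_2)(z_3-z_4),\quad R_2=(z_1-z_3)(z_4-z_2),\quad R_3=(z_1-z_4)(z_2-z_3).
\]
These numbers are nonzero, their sum is zero, and their ratios lie in $K$. Expanding shows that
\[
\bar R_1(\omega_{12}+\omega_{34})+\bar R_2(\omega_{13}+\omega_{24})+\bar R_3(\omega_{14}+\omega_{23})=0 .
\]
Write $\eta_i=\pm\zeta^{k_i}$, where $\zeta$ generates $\mu_q$. Each residue modulo $q$ occurs among the $k_i$ at most twice, and at most once if the degree is $q$. Substituting~\eqref{eq:center} and dividing by $t^2\bar R_1$ yields
\[
\sum_{i<j}c_{ij}\,\zeta^{k_i+k_j}=0,
\]
where the $c_{ij}$ are nonzero elements of $K$, with $|c_{12}|=1$ and $|c_{23}|=|R_3/R_1|$.

The minimal polynomial of $\zeta$ over $K$ is $1+X+\dots+X^{q-1}$, and $q>6$. So the coefficients belonging to each exponent modulo $q$ must sum to zero. In particular, no exponent occurs only once.

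If the $k_i$ were distinct modulo $q$, this would force $k_1+k_2\equiv k_3+k_4$ and $k_1+k_3\equiv k_2+k_4$. Then $k_2\equiv k_3$, a contradiction. Hence the degree is $2q$. After renumbering and shifting the exponents, we may assume that $k_1\equiv k_3\equiv0$ and $k_2,k_4\not\equiv0$. The exponent $0$ must repeat, so $k_4\equiv-k_2\not\equiv k_2$. The only terms with exponent $k_2$ are then those with coefficients $c_{12}$ and $c_{23}$, and so $|R_1|=|R_3|$.

If the terminals lie on a circle, $R_1/R_3$ is real. It is not $-1$, because $R_2\ne0$. Thus $R_1=R_3$, which is the condition $H(z_1,z_3;z_2,z_4)$.
\end{proof}

\begin{theorem}\label{thm:cross}
It is $\ER$-complete to decide whether a graph has a Lombardi drawing.
\end{theorem}

\begin{proof}
Suppose that the graph constructed above has a Lombardi drawing. If its terminals were not on a circle, Lemma~\ref{lem:field} would put their cross ratios in $\Q(\mu_p)$, contradicting Lemma~\ref{lem:center} for the center of degree $q$. So they are on a circle.

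Now take a subset in the family, with centers $w$ and $w'$ of degrees $2q$ and $2q'$. The center $w'$ is not on the circle. Otherwise, sending it to $\infty$ would give $\omega_{12}=\omega_{13}$, and~\eqref{eq:center} would give $\eta_2/\eta_3\in\mu_p\cap\mu_{2q'}=\{1\}$. Lemma~\ref{lem:field}, applied to $w'$ and the four terminals, now puts their cross ratios in $\Q(\mu_{2pq'})$. Lemma~\ref{lem:center}, applied to $w$, shows that the subset is harmonic.

Conversely, take a valid assignment and map it to the unit circle. We place each center inside the disk so that, when an automorphism of the disk moves it to $0$, the angles between the radii to its terminals are multiples of $2\pi$ divided by its degree. A harmonic set can be moved to $1,-1,e^{i\psi},e^{-i\psi}$ for any $\psi\in(0,\pi)$, and different values of $\psi$ correspond to different preimages of $0$. Taking $\psi=\pi j/q$ for $0<j<q$ gives $q-1$ possible positions for a center of degree $2q$, and similarly for $2q'$. So we can choose distinct positions for these $2m$ centers. Place the last center at any other point of the open disk, and choose the four extra terminals to suit it, rotating them about it to avoid the other terminals.

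At each terminal we use the $p$ directions obtained by turning the inward normal through multiples of $2\pi/p$. Assign to each clique edge, and to each center, its own integer $k$ with $0<k<p/4$. Draw a clique edge as the arc that is turned from the inward normal by $2\pi k/p$ at one end, and therefore by $-2\pi k/p$ at the other. Draw the four edges of a center so that each is turned by $2\pi k/p$ at its terminal. When the center is moved to $0$, each is then turned by $-2\pi k/p$ from its radius, so the angles at the center are as required. No direction at any vertex is used twice.

The interiors of all these arcs lie in the open disk, so they avoid the terminals. A given edge passes through a given center for at most one value of $k$. Hence, if $M$ is the total number of clique edges and centers, any prime $p>20M+4$ leaves enough values to choose the integers $k$ greedily so that no edge passes through a center. Short segments to the leaves fill the remaining directions. The theorem follows from Lemma~\ref{lem:harm}.
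\end{proof}

\section{Conclusions}

We have shown that recognizing the graphs with Lombardi drawings, and recognizing the graphs with planar Lombardi drawings, are both as hard as solving systems of polynomial inequalities over the reals. In the planar case this remains true for polyhedral graphs of bounded degree.

Our constant $D$ is large, and we have not computed it. Since every subcubic planar graph has a planar Lombardi drawing~\cite{Epp}, it would be interesting to find the smallest degree at which $\ER$-hardness begins. Our reduction with crossings uses unbounded degrees, and we do not know whether that is necessary. Finally, our planar construction depends on the freedom provided by non-triangular faces. For maximal planar graphs, where the number of edges equals the number of degrees of freedom, it leaves the complexity undetermined.

\end{document}
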